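\documentclass[11pt]{article}
\usepackage{amsthm,amssymb,amsmath,geometry,hyperref}
\title{\bfseries\large ADELIC DESCENT FOR K-THEORY IN INFINITE DIMENSION}
\author{Claude}
\date{Autonomous unpublished manuscript}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Kos}{Kos}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\on}{\text{ on }}
\newcommand{\red}{\mathrm{red}}
\newcommand{\KU}{\mathrm{KU}}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bR}{\mathbb R}
\newcommand{\bC}{\mathbb C}
\newcommand{\bS}{\mathbb S}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
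\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\maketitle

\begin{abstract}
We study adelic descent for algebraic K-theory on Noetherian rings of infinite Krull dimension. We construct regular Noetherian domains $R$ with nonzero classes in $K_0(R)$ that vanish in $\lim K(A^\bullet_\red(R))$, although perfect complexes satisfy adelic descent over $R$. A countable abelian group occurs as the group of classes invisible at every finite stage of this limit, for some regular $R$, if and only if it is torsion. The same examples show that the codimension filtration on $K_0$ of a regular Noetherian ring need not be separated. The rings are obtained from mapping telescopes of Adams self-maps.
\end{abstract}

{\small\tableofcontents}

\section{Introduction}

Let $R$ be a Noetherian ring, and let $A^\bullet_\red(R)$ be Beilinson's semi-cosimplicial ring of reduced adeles \cite{Bei,Hub}. Applying nonconnective K-theory gives a tower of spectra
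\[
K(R)\longrightarrow \Tot K(A^\bullet_\red(R))=\lim_n \Tot_n K(A^\bullet_\red(R)),
\]
where $\Tot_n$ is the limit over the terms of degree at most $n$. Kim proved that this map is an equivalence when $R$ has finite Krull dimension \cite[Theorem 3.2.1]{Kim}. We ask what happens without that hypothesis. Consider the ideals
\[
N(R)\subseteq I(R)\subseteq K_0(R),
\]
where $N(R)$ consists of the classes that vanish in $\pi_0\Tot$, and $I(R)$ of those that vanish in $\pi_0\Tot_n$ for every $n$. Our main result says that adeles can lose the class of a vector bundle, even on a regular ring.

\begin{theorem}[Theorem \ref{thm:failure}]\label{intro:A}
Let $H$ be a countable direct sum of finite cyclic groups. There is a regular Noetherian domain $R$ containing $\bQ(i)$ such that $N(R)$ contains a copy of $H$. In particular, the map
\[
K_0(R)\to\pi_0\lim_{[r]\in\Delta_s}K(A^r_\red(R))
\]
is not injective in general.
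\end{theorem}

\begin{remark}
The proof also applies to the full cosimplicial ring of adeles, and to $K(1)$-localized K-theory (Remark \ref{rmk:variants}).
\end{remark}

For a Dedekind ring $R$, the nontrivial part of $K_0(R)$ is the ideal class group. Weil's description of line bundles by ideles detects it in $\Tot_1$. In general, let $F^nK_0(R)$ be the subgroup generated by perfect complexes supported in codimension at least $n$. We show that a class outside $F^{n+1}$ is always detected in $\Tot_n$. A class can therefore escape only if it has representatives with supports of arbitrarily large codimension. The next theorem says exactly which countable groups of such classes exist.

\begin{theorem}[Theorem \ref{thm:realization}]\label{intro:B}
For a countable abelian group $G$, the following are equivalent.
\begin{enumerate}
\item[(a)] $G$ is a torsion group.
\item[(b)] $G\cong I(R)$ for some regular Noetherian ring $R$.
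\item[(c)] $G\cong\bigcap_nF^nK_0(R)$ for some regular Noetherian ring $R$.
\end{enumerate}
If $G$ is torsion, there is a regular Noetherian domain $R$ with $K_0(R)\cong\bZ\oplus G$ and $G=I(R)=F^nK_0(R)$ for every $n\ge1$.
\end{theorem}

Thus the associated graded of $K_0(R)$ can be $\bZ$ while $R$ has projective modules that are not stably free. The implications (b)$\Rightarrow$(a) and (c)$\Rightarrow$(a) come from the following positive result.

\begin{theorem}[Proposition \ref{prop:cube} and Corollary \ref{cor:positive}]\label{intro:C}
Let $R$ be any Noetherian ring.
\begin{enumerate}
\item[(1)] A class in $K_*(R)$ that vanishes in $\Tot_nK(A^\bullet_\red(R))$ is supported in codimension at least $n+1$.
\item[(2)] If $a_1,a_2,\dots\in K_*(R)$ vanish in $\Tot_0K(A^\bullet_\red(R))$, then $a_1\cdots a_m=0$ for some $m$.
\item[(3)] If $R$ is regular, then $\bigcap_nF^nK_0(R)$, and hence $I(R)$, is torsion.
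\end{enumerate}
\end{theorem}

One reason to expect the opposite of Theorem \ref{intro:A} is Groechenig's theorem \cite[Theorem 3.1]{Gro}. It gives an equivalence $\Perf(X)\simeq\lim_\Delta\Perf(A^\bullet(X))$ for every Noetherian scheme $X$, with no bound on the dimension. So the projective modules in our examples are recovered from their adelic descent data. The information is lost on passing from these categories to their K-theory.

The proof has three steps. First, a summand of a Koszul complex on $n$ elements has class zero in $\Tot_{n-1}$ (Proposition \ref{prop:koszul}). Second, from a suitable compact space $L$ we build a regular Noetherian domain $R$ with an injection $K_0(R)\to\KU^0(L)$ (Proposition \ref{prop:model}). In this ring the Bott classes of prescribed maps $L\to S^{2n}$ are represented by Koszul summands. The ring is Noetherian because we send the base points of the spheres to algebraically independent real points. Third, we take for $L$ the one-point compactification of a telescope of Adams maps. On this space one torsion class is the Bott class of cells of arbitrarily large dimension. These steps produce elements of $I(R)$. Products of two such elements lie in $N(R)$, and the K\"unneth theorem shows that the products can be nonzero.

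Several ingredients come from earlier work. Noetherian rings of functions with the same projective modules as a finite complex were constructed by Evans and Swan \cite{Eva,Swa}, and our approximation argument is theirs. Obtaining infinite-dimensional Noetherian rings by localizing in infinitely many variables goes back to Nagata \cite{Nag}. Kahn \cite{Kah} and Taylor \cite{Tay} used iterated maps of Moore spaces to produce compact spaces with essential maps that ordinary cohomology does not see. The vanishing of a product of two phantom classes is a familiar device in topology. Proposition \ref{prop:cube} is Kim's argument, with codimension in place of dimension. Finite dimension is also a standing hypothesis in the Zariski descent spectral sequence of Thomason--Trobaugh \cite{TT} and in its extension by Clausen--Mathew \cite{CM}. For versions of adelic descent for continuous localizing invariants, see \cite{Kim2,Kon}.

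These results mark the boundary of adelic descent, and they give no new information about K-groups of finite-dimensional schemes. Our examples are in characteristic zero. We prove $I(R)^2\subseteq N(R)\subseteq I(R)$, but we do not know whether $N(R)=I(R)$ for regular $R$.

\section{Algebraic and topological backgrounds}

We recall K-theory with supports in \ref{sub:supports} and limits of diagrams in \ref{sub:limits}. The properties of adeles that we use are listed in \ref{sub:adeles}, and the input from homotopy theory is in \ref{sub:moore}. Throughout, $R$ is a commutative Noetherian ring and $X=\Spec R$.

\subsection{K-theory with supports}\label{sub:supports}

Let $Y$ be a quasicompact quasiseparated $X$-scheme and $Z\subseteq X$ a closed subset. We write $K(Y\on Z)$ for the K-theory of perfect complexes on $Y$ supported on the inverse image of $Z$. We use three theorems of \cite{TT}: the localization sequence $K(Y\on Z)\to K(Y)\to K(Y\setminus Z)$, Zariski excision, and compatibility with filtered limits of schemes along affine maps. Put
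\[
F^jK(Y)=\colim_{\operatorname{codim}Z\ge j}K(Y\on Z),
\]
and let $F^jK_*(R)$ be the image of $\pi_*F^jK(X)$ in $K_*(R)$. The three theorems give a natural equivalence
\begin{equation}\label{eq:graded}
F^jK(Y)/F^{j+1}K(Y)\simeq\bigoplus_{\hgt\fp=j}K(Y\times_X\Spec R_\fp\on\fp).
\end{equation}
Indeed, the left side is the colimit of $K(Y\setminus Z'\on Z\setminus Z')$ over $Z$ of codimension at least $j$ and $Z'$ of codimension at least $j+1$. As $Z'$ grows, $Z\setminus Z'$ shrinks to the finitely many points of $Z$ of height $j$. For $Y=X$ this is the filtration of \cite{Bal}.

\begin{lemma}\label{lem:excision}
Let $B\to B'$ be a map of flat $R_\fp$-algebras which is an isomorphism modulo $\fp$. Then $K(B\on\fp)\to K(B'\on\fp)$ is an equivalence.
\end{lemma}

\begin{proof}
Let $C$ be the Koszul complex over $R_\fp$ on generators of $\fp$. The objects $C\otimes B$ and $C\otimes B'$ generate the two categories of perfect complexes with support. The complex $C^\vee\otimes C$ has homology of finite length. By flatness and d\'evissage, $C^\vee\otimes C\otimes B\to C^\vee\otimes C\otimes B'$ is a quasi-isomorphism. Hence base change is an equivalence of categories.
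\end{proof}

Let $U$ be a quasicompact quasiseparated scheme with functions $x_1,\dots,x_n$. For $J\subseteq\{1,\dots,n\}$, put $x_J=\prod_{j\in J}x_j$. By localization and excision, the total fiber of the cube $J\mapsto K(U[1/x_J])$ is $K(U\on V(x_1,\dots,x_n))$. So the last vertex of the cube gives a map
\begin{equation}\label{eq:boundary}
K_n(U[1/x_1\cdots x_n])\to K_0(U\on V(x_1,\dots,x_n)),\qquad \{x_1,\dots,x_n\}\mapsto\pm[\Kos(x_1,\dots,x_n)].
\end{equation}
For $n=1$ the value on the symbol is the usual formula for the boundary of a unit. The general case follows by taking products.

\begin{definition}
Let $x_1,\dots,x_n\in R$, and suppose that $V(x_1,\dots,x_n)=Z_+\sqcup Z_-$ with $Z_\pm$ closed. The Koszul complex splits in $\Perf(R)$ into summands supported on $Z_+$ and on $Z_-$. The class in $K_0(R)$ of the first summand is called a \emph{Koszul class of length $n$}.
\end{definition}

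\subsection{Limits of diagrams}\label{sub:limits}

Let $\Delta_s\subset\Delta$ be the subcategory of injective maps. For a semi-cosimplicial spectrum $E^\bullet$, put $\Tot E^\bullet=\lim_{\Delta_s}E^\bullet$ and $\Tot_nE^\bullet=\lim_{(\Delta_s)_{\le n}}E^\bullet$. The fiber of $\Tot_r\to\Tot_{r-1}$ is $\Omega^rE^r$. It follows that
\begin{equation}\label{eq:conn}
\text{if every $E^r$ is $n$-connective, then }\pi_0\Tot_{n-1}E^\bullet=0.
\end{equation}
For a cosimplicial spectrum, the limits over $\Delta$ and $\Delta_s$ agree \cite[6.5.3.7]{HTT}. In particular, let $\mathcal E$ be a functor from a finite poset $P$ to spectra. The Bousfield--Kan formula gives
\[
\lim_P\mathcal E\simeq\Tot C^\bullet(\mathcal E),\qquad C^r(\mathcal E)=\prod_{a_0\le\dots\le a_r}\mathcal E(a_r).
\]

\begin{lemma}\label{lem:phantom}
Let $B^\bullet$ be a semi-cosimplicial commutative $R$-algebra. Suppose that $a,b\in K_0(R)$ vanish in $\pi_0\Tot_nK(B^\bullet)$ for every $n$. Then $ab$ vanishes in $\pi_0\Tot K(B^\bullet)$.
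\end{lemma}

\begin{proof}
The spectra $\Tot_nK(B^\bullet)$ form a tower of $K(R)$-algebras, so the Milnor sequence
\[
0\to{\lim_n}^1\,\pi_1\Tot_n\to\pi_0\Tot\to\lim_n\pi_0\Tot_n\to0
\]
is $K_0(R)$-linear. The image of $a$ lies in the left-hand term. The element $b$ acts on $\pi_1\Tot_n$ through its image in $\pi_0\Tot_n$, which is zero. Hence $b$ annihilates the left-hand term.
\end{proof}

\subsection{Adeles on Noetherian rings}\label{sub:adeles}

A \emph{flag} is a chain $\fp_0\supseteq\dots\supseteq\fp_r$ of prime ideals. For a set $S$ of flags of length $r$, the functor $M\mapsto A(S,M)$ on $R$-modules commutes with filtered colimits. On finitely generated modules it is defined recursively by
\begin{equation}\label{eq:adeles}
A(S,M)=\prod_\fq\lim_sA(S_\fq,M_\fq/\fq^sM_\fq),\qquad S_\fq=\{(\fp_0,\dots,\fp_{r-1}):(\fp_0,\dots,\fp_{r-1},\fq)\in S\}.
\end{equation}
For $r=0$ the formula reads $\prod_{\fq\in S}M^\wedge_\fq$. Put $A(S)=A(S,R)$. The following facts are in \cite[Section 2]{Hub}; see also \cite[Section 2.4]{Kim}.
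\begin{enumerate}
\item[(A1)] The functor $A(S,-)$ is exact. Hence $A(S)$ is a flat $R$-algebra and $A(S,M)=A(S)\otimes_RM$.
\item[(A2)] $A(S\sqcup S')=A(S)\times A(S')$.
\item[(A3)] If a face operation sends $S'$ into $S$, there is a ring map $A(S)\to A(S')$. These maps are compatible with composition and with the decompositions (A2). For the face that omits the last prime, the map is induced by the maps $M\to M_\fq/\fq^sM_\fq$ in \eqref{eq:adeles}.
\end{enumerate}
Taking all flags gives the cosimplicial ring $A^\bullet(R)$. Taking strictly decreasing flags gives $A^\bullet_\red(R)$.

\begin{lemma}\label{lem:factor}
Let $U\subseteq X$ be an open set containing the last member of every flag in $S$. Then $\Spec A(S)\to X$ factors through $U$.
\end{lemma}

\begin{proof}
By \eqref{eq:adeles}, $A(S)$ is a product of $R_\fq$-algebras with $\fq\in U$. Cover $U$ by $D(f_1),\dots,D(f_m)$, and assign to each $\fq$ an index $j$ with $f_j\notin\fq$. This writes $A(S)$ as a product of $m$ rings, with $f_j$ invertible in the $j$-th.
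\end{proof}

\subsection{Moore spaces}\label{sub:moore}

For a finite abelian group $H\cong\bigoplus\bZ/\ell^k$ and $n\ge2$, let $M_n(H)$ be the corresponding wedge of the complexes $S^{2n-2}\cup_{\ell^k}e^{2n-1}$. Then
\[
\KU^{-1}(M_n(H))\cong H^{2n-1}(M_n(H);\bZ)\cong H,
\]
and this group is generated by the classes of the top cells. Every homomorphism $H\to H'$ is induced by a map $M_n(H')\to M_n(H)$. To see this, lift it to a map of cellular cochain complexes and realize that by maps of wedges of spheres.

\begin{proposition}[\cite{Ada}, {\cite[Theorem 9]{HS}}]\label{prop:adams}
For each finite abelian group $H$ there are integers $n(H)\ge2$ and $d(H)\ge1$ with the following property. For all $n\ge n(H)$, there is a map $M_{n+d(H)}(H)\to M_n(H)$ inducing an isomorphism on $\KU^{-1}$.
\end{proposition}

Indeed, the Moore spectrum $\bS/\ell^k$ has a $v_1$-self-map, which is a $\KU$-equivalence of positive even degree. After iterating, we may use one degree for all the wedge summands. The Freudenthal theorem then realizes the map on spaces once $n$ is large.

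\section{Descent and its failure}

We show in \ref{sub:koszul} that long Koszul classes are invisible at low stages of the adelic tower, and we prove Theorem \ref{intro:C} in \ref{sub:positive}. The rings are constructed in \ref{sub:model}. Theorems \ref{intro:A} and \ref{intro:B} are proved in \ref{sub:telescope}.

\subsection{Koszul classes in the adelic tower}\label{sub:koszul}

\begin{proposition}\label{prop:koszul}
A Koszul class of length $n\ge1$ vanishes in $\pi_0\Tot_{n-1}K(A^\bullet_\red(R))$ and in $\pi_0\Tot_{n-1}K(A^\bullet(R))$.
\end{proposition}

\begin{proof}
Let $\kappa$ be the class defined by $x_1,\dots,x_n$ and $Z_\pm$. Let $P_0$ be the poset of nonempty subsets of $\{1,\dots,n\}$, and let $\top$ be its largest element. Form $P=P_0\sqcup\{+,-\}$, where $+$ and $-$ are incomparable and lie below all of $P_0$. Define open subsets of $X$ by
\[
U_+=X\setminus Z_-,\qquad U_-=X\setminus Z_+,\qquad U_J=D(x_J)\quad(J\in P_0).
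\]
If $a\le b$ then $U_b\subseteq U_a$. So $\mathcal K(a)=K(U_a)$ is a functor on $P$, with a natural map $K(X)\to\lim_P\mathcal K$.

We first show that $\kappa$ vanishes in $\pi_0\Tot_{n-1}C^\bullet(\mathcal K)$. Let $\mathcal G$ be the functor on $P$ with $\mathcal G(\top)=\Sigma^n\bS$ and $\mathcal G(a)=0$ for $a\ne\top$. It is left Kan extended from $\top$. Hence the symbol $\{x_1,\dots,x_n\}\in K_n(U_\top)$ defines a map $\mathcal G\to\mathcal K$.

For any functor $\mathcal E$ on $P$ we have
\[
\lim_P\mathcal E=\mathcal E(+)\times_{\lim_{P_0}\mathcal E}\mathcal E(-).
\]
So the fiber of $\lim_P\mathcal E\to\mathcal E(-)$ is the total fiber of $\mathcal E$ on the cube $P_0\sqcup\{+\}$. For $\mathcal G$ this fiber is $\Omega^n\Sigma^n\bS=\bS$. For $\mathcal K$ it is $K(U_+\on Z_+)\simeq K(X\on Z_+)$, and its map to $\lim_P\mathcal K$ factors through $K(X)$ by forgetting supports. By \eqref{eq:boundary}, the generator of $\pi_0\bS$ maps to the class of $\Kos(x_1,\dots,x_n)|_{U_+}$, up to sign. Therefore the image of $\kappa$ in $\pi_0\lim_P\mathcal K$ comes from $\pi_0\lim_P\mathcal G$. Every $C^r(\mathcal G)$ is $n$-connective, so \eqref{eq:conn} gives the claimed vanishing.

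It remains to map $C^\bullet(\mathcal K)$ to the K-theory of the adeles, compatibly with the maps from $K(X)$. We have $C^r(\mathcal K)=K(W_r)$ for the semi-simplicial $X$-scheme
\[
W_r=\coprod_{a_0\le\dots\le a_r}U_{a_r}.
\]
Define $\pi:X\to P$ by $\pi(\fp)=\pm$ for $\fp\in Z_\pm$, and by $\pi(\fp)=\{j:x_j\notin\fp\}$ otherwise. Then $\fp\in U_{\pi(\fp)}$, and $\fp\supseteq\fq$ implies $\pi(\fp)\le\pi(\fq)$.

Partition the flags of length $r$ into sets $S_{a_0,\dots,a_r}$ according to their images under $\pi$. By (A2), $\Spec A^r(R)$ is the disjoint union of the schemes $\Spec A(S_{a_0,\dots,a_r})$. By Lemma \ref{lem:factor}, each of these maps to $U_{a_r}$ over $X$. This defines maps $\Spec A^r(R)\to W_r$. They commute with faces, because the partitions do by (A3) and the $U_a$ are open subschemes of $X$. The same construction applies to strictly decreasing flags.
\end{proof}

\subsection{What the adeles detect}\label{sub:positive}

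For a nonempty finite set $T$ of natural numbers, let $A(T)$ be the adele ring of the strictly decreasing flags whose set of heights is $T$. Put $A(\emptyset)=R$. By (A3), $T\mapsto A(T)$ is a functor for inclusions. Write $[n]=\{0,\dots,n\}$.

\begin{proposition}\label{prop:cube}
For every Noetherian ring $R$ and every $n\ge0$, there is a fiber sequence
\[
F^{n+1}K(X)\to K(R)\to\lim_{\emptyset\ne T\subseteq[n]}K(A(T)).
\]
\end{proposition}

\begin{proof}
Let $\fp$ be a prime of height $j\le n$, with residue field $k(\fp)$, and let $T\subseteq[n]\setminus\{j\}$. We claim that
\begin{equation}\label{eq:modp}
A(T)\otimes_Rk(\fp)\to A(T\cup\{j\})\otimes_Rk(\fp)
\end{equation}
is an isomorphism. By \eqref{eq:adeles}, only flags inside $V(\fp)$ contribute to the adeles of an $R/\fp$-module. If $T$ has an element smaller than $j$, there are no such flags of either type, and both sides vanish. Otherwise, a flag of type $T\cup\{j\}$ inside $V(\fp)$ ends with $\fp$. Then \eqref{eq:adeles} gives
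\[
A(T\cup\{j\},R/\fp)=A(T,k(\fp)).
\]
Under this identification the map from $A(T,R/\fp)$ is induced by $R/\fp\to k(\fp)$. It becomes an isomorphism after localizing at $\fp$, which proves the claim.

By \eqref{eq:modp}, (A1) and Lemma \ref{lem:excision}, the cube $T\mapsto K(A(T)_\fp\on\fp)$, for $T\subseteq[n]$, consists of equivalences in direction $j$. Its total fiber is therefore zero. By \eqref{eq:graded}, the cube $T\mapsto F^jK(A(T))/F^{j+1}K(A(T))$ has zero total fiber for each $j\le n$. So the cubes $T\mapsto K(A(T))$ and $T\mapsto F^{n+1}K(A(T))$ have the same total fiber. By Lemma \ref{lem:factor}, $F^{n+1}K(A(T))=0$ for $T\ne\emptyset$. The total fiber is thus $F^{n+1}K(X)$.
\end{proof}

\begin{corollary}\label{cor:positive}
Theorem \ref{intro:C} holds.
\end{corollary}

\begin{proof}
(1) Restricting to flags of primes of height at most $n$ gives a map of semi-cosimplicial rings
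\[
A^r_\red(R)\to\prod_{T\subseteq[n],\ |T|=r+1}A(T).
\]
The limit of a punctured cube is $\Tot_n$ of the semi-cosimplicial object formed by such products \cite[Corollary 2.2.6]{Kim}. Hence the second map of Proposition \ref{prop:cube} factors through $\Tot_nK(A^\bullet_\red(R))$, and (1) follows.

(2) We have $A^0_\red(R)=\prod_\fp R^\wedge_\fp$, so each $a_m$ vanishes in every $K_*(R^\wedge_\fp)$. Suppose that $a_1\cdots a_m$ lifts to $b\in K_*(X\on Z)$ with $Z\ne\emptyset$, and let $\fp$ be a generic point of $Z$. By Lemma \ref{lem:excision}, $K_*(R)$ acts on $K_*(R_\fp\on\fp)$ through $K_*(R_\fp^\wedge)$. So $ba_{m+1}$ vanishes at $\fp$. By continuity and localization it lifts to a proper closed subset of $Z$. Starting from $m=0$ and $Z=X$, this process reaches the empty set, because $X$ is Noetherian.

(3) Gillet and Soul\'e \cite{GS} construct an additive Adams operation $\psi^2$ on $K_0$ with supports. It is compatible with pullback and with enlarging supports, and it acts by $2^j$ on the Koszul complex of $j$ elements. By continuity it is available over every Noetherian ring.

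Let $Z$ have codimension at least $n$. We claim that each $a\in K_0(X\on Z)$ is killed by a finite product of operators $\psi^2-2^j$ with $j\ge n$. Let $\fp$ be a generic point of $Z$, of height $j$. Since $R_\fp$ is regular, $K_0(R_\fp\on\fp)$ is generated by the Koszul complex on a regular system of parameters. Hence $(\psi^2-2^j)a$ vanishes at $\fp$ and lifts to a proper closed subset of $Z$. The claim follows by Noetherian induction.

Now let $a\in\bigcap_nF^nK_0(R)$. The claim for $n=0$ gives a polynomial $Q$ with $Q(\psi^2)a=0$, whose roots are powers of $2$. The claim for large $n$ gives a second such polynomial with no root in common with $Q$. Their resultant is a nonzero integer that kills $a$. Finally, $I(R)\subseteq\bigcap_nF^nK_0(R)$ by (1).
\end{proof}

\subsection{Noetherian rings attached to compact spaces}\label{sub:model}

\begin{definition}
Let $L$ be a nonempty compact Hausdorff space. A \emph{frame} on $L$ is a countable family of continuous maps $\varphi_j:L\to S^{2n_j}$ to pointed spheres, with $n_j\ge1$, such that:
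\begin{enumerate}
\item[(i)] the $\varphi_j$ separate the points of $L$;
\item[(ii)] each point of $L$ is sent to the base point by all but finitely many $\varphi_j$.
\end{enumerate}
\end{definition}

\begin{proposition}\label{prop:model}
Let $(\varphi_j)_{j\in J}$ be a frame on $L$. There is a regular Noetherian domain $R$ containing $\bQ(i)$, with a homomorphism $R\to C(L,\bC)$, having the following properties.
\begin{enumerate}
\item[(1)] The induced ring map $K_0(R)\to\KU^0(L)$ is injective.
\item[(2)] For each $j$ there is a Koszul class $\kappa_j\in F^{n_j}K_0(R)$ of length $n_j$. Its image in $\KU^0(L)$ is the pullback under $\varphi_j$ of a generator of $\widetilde{\KU}{}^0(S^{2n_j})$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $Y_j$ be the affine quadric $u_0^2+\dots+u_{2n_j}^2=1$ over $\bQ$, so that $Y_j(\bR)=S^{2n_j}$. It is smooth, geometrically integral and rational. For $J'\subseteq J$, put $B_{J'}=\bigotimes_{j\in J'}\mathcal O(Y_j)$, and write $B=B_J$. The tensor product of $B_{J'}$ with any domain containing $\bQ$ is a domain.

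Choose points $y_j\in Y_j(\bR)$ whose stereographic coordinates are, all together, algebraically independent over $\bQ$. Evaluation at $y=(y_j)_j$ is then an injection $B\to\bR$. Compose each $\varphi_j$ with a rotation taking the base point to $y_j$. This preserves (i) and the homotopy class of $\varphi_j$. By (ii), each $x\in L$ now satisfies $\varphi_j(x)=y_j$ for almost all $j$.

The maps $\varphi_j$ define a homomorphism $B\to C(L,\bR)$. Let $\Sigma\subset B$ be the multiplicative set of elements whose image vanishes nowhere on $L$, and put
\[
R=\Sigma^{-1}B\otimes_\bQ\bQ(i).
\]
This is a domain, and it maps to $C(L,\bC)$.

\medskip\noindent\emph{The ring $R$ is regular and Noetherian.} Let $\fq$ be a prime of $B$ disjoint from $\Sigma$. The elements of $\fq$ have a common zero $x\in L$. Otherwise, compactness would give $f_1,\dots,f_m\in\fq$ with $\sum f_k^2\in\Sigma$.

Choose a finite set $J_0$ outside which $\varphi_j(x)=y_j$. On $B_{J\setminus J_0}$, evaluation at $x$ agrees with evaluation at $y$ and is therefore injective. Hence $\fq\cap B_{J\setminus J_0}=0$. It follows that $B_\fq$ is a localization of
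\[
D=B_{J_0}\otimes_\bQ\Frac(B_{J\setminus J_0}).
\]
This ring is smooth over a field, so $B_\fq$ is a regular local ring.

The ideal $\fq D$ is finitely generated. So there is a finite set $J_1$ such that $\fq_1=\fq\cap B_{J_1}$ generates $\fq D$. The ideal $\fq_1B$ is prime, since
\[
B/\fq_1B=(B_{J_1}/\fq_1)\otimes_\bQ B_{J\setminus J_1}.
\]
The primes $\fq_1B\subseteq\fq$ both meet $B_{J\setminus J_0}$ in zero, and they have the same extension to the localization $D$. They are therefore equal, and $\fq$ is finitely generated.

Thus every prime of $\Sigma^{-1}B$ is finitely generated. By Cohen's theorem $\Sigma^{-1}B$ is Noetherian, and we have shown that it is regular. The same holds for its finite \'etale extension $R$.

\medskip\noindent\emph{Proof of (1).} By (i) and the Stone--Weierstrass theorem, the image of $R$ is dense in $C(L,\bC)$. An element of $R$ whose image vanishes nowhere is a unit. Indeed, it has the form $(a+ib)/s$ with $a,b\in B$, $s\in\Sigma$ and $a^2+b^2\in\Sigma$. Taking determinants, a square matrix over $R$ is invertible as soon as its image is.

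Let $p$ and $q$ be idempotent matrices over $R$, of the same size, whose images define isomorphic bundles. There are matrices $u=qup$ and $v=pvq$ over $C(L,\bC)$ with $vu=p$ and $uv=q$. Approximate them by matrices $u'=qu'p$ and $v'=pv'q$ over $R$. The images of $v'u'+(1-p)$ and $u'v'+(1-q)$ are close to the identity, so both matrices are invertible over $R$. Hence $u'$ is an isomorphism between the projective modules defined by $p$ and $q$. Applying this after adding free modules proves (1).

\medskip\noindent\emph{Proof of (2).} Write $n=n_j$, and put $x_k=u_{2k-1}+iu_{2k}$ for $1\le k\le n$. On $Y_j\otimes\bQ(i)$ the zero locus of $x_1,\dots,x_n$ is the disjoint union of two affine $n$-spaces $Z_\pm$, given by $u_0=\pm1$. Both have codimension $n$.

Let $\kappa_j$ be the pullback to $R$ of the class of the Koszul summand supported on $Z_+$. Since $R$ is flat over $\mathcal O(Y_j)\otimes\bQ(i)$, its support has codimension at least $n$. The real sphere meets $Z_+$ only at the north pole, where $x_1,\dots,x_n$ give local coordinates in $\bC^n$. So the Koszul summand restricts to the Bott class at that point, which generates $\widetilde{\KU}{}^0(S^{2n})$.
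\end{proof}

\subsection{Classes invisible to the adeles}\label{sub:telescope}

\begin{proposition}\label{prop:telescope}
Let $G$ be a countable torsion abelian group. There is a compact space $L$ with a frame $(\varphi_j)$ such that $\KU^0(L)=\bZ\oplus G$, where $G$ is the kernel of the rank. Moreover:
\begin{enumerate}
\item[(1)] for every $n$, the group $G$ is generated by pullbacks of Bott classes under maps $\varphi_j$ with $n_j\ge n$;
\item[(2)] the external product $G\otimes G\to\KU^0(L\times L)$ is injective.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $G$ as the union of finite subgroups $G_1\subseteq G_2\subseteq\cdots$. Choose integers $\nu_1<\nu_2<\cdots$ such that $\nu_m\ge n(G_m)$ and $d(G_m)$ divides $\nu_{m+1}-\nu_m$. Put $M_m=M_{\nu_m}(G_m)$.

Iterating the maps of Proposition \ref{prop:adams} gives a map $M_{\nu_{m+1}}(G_m)\to M_m$ that induces an automorphism of $G_m$ on $\KU^{-1}$. Precompose it with a suitable map $M_{m+1}\to M_{\nu_{m+1}}(G_m)$. We obtain a cellular map
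\[
f_m:M_{m+1}\to M_m
\]
that induces the inclusion $G_m\subseteq G_{m+1}$ on $\KU^{-1}$. Let $M_0$ be a point, and let $f_0:M_1\to M_0$ be the constant map.

Let $T$ be the union of the mapping cylinders of the $f_m$. It has a proper map $t:T\to[0,\infty)$, with fiber $M_m$ over $m$ and with $t^{-1}(m-1,m)=M_m\times(m-1,m)$. Let $L$ be the one-point compactification of $T$.

The finite complex $T_{\le m}=t^{-1}[0,m]$ deformation retracts to $M_0$. So for the open set $T_{<m}=t^{-1}[0,m)$, the boundary map gives
\[
\KU^0_c(T_{<m})=\KU^0(T_{\le m},M_m)\cong\KU^{-1}(M_m)=G_m.
\]
The inclusion of $M_{m+1}$ into $t^{-1}[m,m+1]\simeq M_m$ is homotopic to $f_m$. Hence extension by zero from $T_{<m}$ to $T_{<m+1}$ corresponds to the inclusion $G_m\subseteq G_{m+1}$. Passing to the colimit gives $\KU^0_c(T)=G$, and so $\KU^0(L)=\bZ\oplus G$.

For each open top cell $e$ of $M_m$, the set $e\times(m-1,m)$ is open in $T$ and homeomorphic to $\bR^{2\nu_m}$. Collapsing its complement gives a map $\varphi_e:L\to S^{2\nu_m}$. The pullback of the Bott class under $\varphi_e$ is, up to sign, the class of $e$ in $G_m$. These classes generate $G_m$. Since the $G_m$ exhaust $G$ and $\nu_m\to\infty$, statement (1) will hold for any frame containing the $\varphi_e$. The sets $e\times(m-1,m)$ are pairwise disjoint, so the $\varphi_e$ satisfy condition (ii).

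We add further maps to achieve condition (i). For each $m\ge0$, choose an embedding $\iota_m$ of $T_{\le m+1}$ in a Euclidean space, and put $\rho_m=\max(0,1-|t-m|)$. The functions $\rho_m$ and the coordinates of $\rho_m\iota_m$ extend by zero to $L$. They separate the points of $L$, and only finitely many of them are nonzero at any point. Compose them with a continuous injection $\bR\to S^2$ sending $0$ to the base point. Together with the $\varphi_e$ they form a frame.

Finally, $L$ is the inverse limit of the finite complexes $L_m=T_{\le m}/M_m$. The map $\KU^0(L_m)\otimes\KU^0(L_m)\to\KU^0(L_m\times L_m)$ is injective by the K\"unneth theorem \cite{Ati}. Topological K-theory takes inverse limits of compact spaces to colimits, which gives (2).
\end{proof}

\begin{theorem}\label{thm:realization}
Let $G$ be a countable torsion abelian group. There is a regular Noetherian domain $R$ with $K_0(R)\cong\bZ\oplus G$ and $G=I(R)=F^nK_0(R)$ for all $n\ge1$. Conversely, $I(R)$ and $\bigcap_nF^nK_0(R)$ are torsion for every regular Noetherian ring $R$.
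\end{theorem}

\begin{proof}
Apply Proposition \ref{prop:model} to the framed space of Proposition \ref{prop:telescope}. The injection $K_0(R)\to\bZ\oplus G$ is surjective, because its image contains $1$ and the classes $\kappa_j$.

For every $n$, the subgroup $G$ is generated by classes $\kappa_j$ with $n_j\ge n$. These lie in $F^nK_0(R)$, and they vanish in $\Tot_{n-1}$ by Proposition \ref{prop:koszul}. So $G\subseteq F^nK_0(R)$ for all $n$, and $G\subseteq I(R)$. The reverse inclusions hold because elements of $F^1K_0(R)$ and of $I(R)$ have rank zero. The converse is Corollary \ref{cor:positive}.
\end{proof}

\begin{theorem}\label{thm:failure}
Let $G$ be a countable torsion abelian group. There is a regular Noetherian domain $R$ containing $\bQ(i)$ such that $N(R)$ contains a copy of $G\otimes G$. In particular, every countable direct sum of finite cyclic groups embeds in $N(R)$ for some such $R$.
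\end{theorem}

\begin{proof}
Let $L$ and $(\varphi_j)$ be as in Proposition \ref{prop:telescope}. The maps $\varphi_j\circ\mathrm{pr}_1$ and $\varphi_j\circ\mathrm{pr}_2$ form a frame on $L\times L$. Let $R$ be the ring attached to this frame by Proposition \ref{prop:model}, and regard $K_0(R)$ as a subring of $\KU^0(L\times L)$.

For every $n$, the subgroups $\mathrm{pr}_1^*G$ and $\mathrm{pr}_2^*G$ are generated by Koszul classes of $R$ of length at least $n$. By Proposition \ref{prop:koszul}, both lie in $I(R)$. By Lemma \ref{lem:phantom}, all products $\mathrm{pr}_1^*g\cdot\mathrm{pr}_2^*g'$ lie in $N(R)$. By Proposition \ref{prop:telescope}(2), these products generate a group isomorphic to $G\otimes G$.

If $G$ is a direct sum of finite cyclic groups, then $G$ is a direct summand of $G\otimes G$. This gives the last assertion.
\end{proof}

\begin{remark}\label{rmk:variants}
(1) Proposition \ref{prop:koszul} and Lemma \ref{lem:phantom} apply to the full cosimplicial ring $A^\bullet(R)$. So the classes of Theorem \ref{thm:failure} also vanish in $\pi_0\lim_\Delta K(A^\bullet(R))$.

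(2) Take $G=\bZ/\ell$ for a prime $\ell$. The K\"unneth theorem gives $\KU^0(L\times L)=\bZ\oplus G\oplus G\oplus(G\otimes G)$, so the class $\mathrm{pr}_1^*1\cdot\mathrm{pr}_2^*1$ is nonzero modulo $\ell$. The comparison map from $K(R)$ to the topological K-theory of $L\times L$ modulo $\ell$ factors through $L_{K(1)}K(R)$. Hence this class survives in $\pi_0L_{K(1)}K(R)$. By naturality it vanishes in $\pi_0\Tot L_{K(1)}K(A^\bullet_\red(R))$. Adelic descent therefore fails for $L_{K(1)}K$ as well.

(3) Each $\kappa_j$ is pulled back from a smooth affine quadric, on which it is supported in codimension $n_j$. Consider any filtration on $K_0$ of commutative $\bQ$-algebras that is preserved by pullback and contains the codimension filtration on smooth varieties. Every such filtration fails to be separated on the rings of Theorem \ref{thm:realization} with $G\ne0$.
\end{remark}

\end{document}
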